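\documentclass[12pt,reqno]{amsart}

\usepackage{times}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{question}{Question}

\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Comp}{\mathbb{C}}
\newcommand{\g}{\mathbb{G}}
\newcommand{\n}{\mathbb{N}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\q}{\mathsf{q}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\vt}{\overline{\otimes}}

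\begin{document}

\title[Non-unitary contractive representations of quantum groups]{Twisted Fourier transforms and non-unitary contractive representations of locally compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A representation of a group by Hilbert space contractions is always unitary. Brannan and Youn asked whether this remains true for locally compact quantum groups, and we show that it does not. On the positive quantum ``$ax+b$'' group, which is amenable, we construct twisted Fourier transforms $\F^{(x)}$ that, for $0<x\leq 1$, are non-degenerate completely contractive representations of the convolution algebra and are not even similar to $*$-representations. We find the exact ranges of $x$ in which $\F^{(x)}$ is bounded, completely bounded, and completely contractive. For an arbitrary locally compact quantum group, we show that the question is equivalent to an order property of the comultiplication. This gives an affirmative answer whenever the convolution algebra contains an idempotent state, extending a recent theorem of Khosravi and Youn.
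\end{abstract}

\maketitle

\section{Introduction}

The study of uniformly bounded group representations, from the theorem of Day and Dixmier \cite{Da50,Di50} to Pisier's similarity degree \cite{Pi99}, rests on an elementary observation. If a group acts on a Hilbert space by contractions, then the inverses are contractions too, so the action is unitary. For a locally compact quantum group $\g$, inversion is replaced by the antipode, which is rarely completely bounded, and this argument is no longer available. Brannan and Youn \cite[Question 1]{BrYo19} therefore singled out the following question as one of the two halves of the quantum similarity problem; see also \cite[Question (1)]{KhYo26}.

\begin{question}
Is every non-degenerate completely contractive homomorphism $L^1(\g)\rightarrow B(H)$ a $*$-representation? Equivalently, is every non-degenerate contractive representation of $\g$ unitary?
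\end{question}

For duals of groups the question goes back to \cite{EfRu03,BrSa10}. The answer is affirmative for duals of groups with amenable identity component \cite{LeSaSp16}, for compact Kac algebras \cite{BrDaSa13}, and for amenable discrete Kac algebras \cite{BrYo19}. Most recently, Khosravi and Youn \cite{KhYo26} gave an affirmative answer for all compact and all discrete quantum groups. They also constructed non-unitarizable representations of norm less than $1+\epsilon$ in both classes, where by their theorem $\epsilon=0$ is impossible.

We show that the answer is {\it negative} in general. The idea comes from \cite{You25}, where the Fourier transform of a non-Kac compact quantum group is conjugated by powers of the modular operator $Q$. Although $Q$ is unbounded, the maps $\omega\mapsto Q^{-\frac{x}{2}}\widehat{\omega}Q^{\frac{x}{2}}$ are contractive on the one-sided interval $0\leq x\leq 1$. The estimate at $x=1$ passes through a transposition, so it does not control the completely bounded norm. We keep the twist, but look for an operator $Q$ for which the endpoint estimate follows from an operator inequality.

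In Section \ref{sec-twisted}, we attach to a unitary representation $U$ and a positive operator $Q$ the {\it twisted Fourier transforms}
\begin{equation}
\F^{(x)}(\omega)=Q^{-\frac{x}{2}}\,(\omega\otimes \id)(U)\,Q^{\frac{x}{2}},\quad \omega\in L^1(\g).
\end{equation}
They are completely contractive for $0\leq x\leq 1$ as soon as $1\otimes Q\leq U^*(1\otimes Q)U$. We deduce (Theorem \ref{thm-criterion}) that the Question has an affirmative answer for $\g$ if and only if every self-adjoint $y\in L^{\infty}(\g)$ with
\begin{equation}\label{eq-order}
\Delta(y)\geq 1\otimes y
\end{equation}
is a scalar. This is the case whenever $L^1(\g)$ contains an idempotent state (Theorem \ref{thm-idempotent}), which covers both classes in \cite{KhYo26} and all quantum groups with a compact open quantum subgroup.

In Section \ref{sec-axb}, we turn to the {\it positive quantum ``$ax+b$'' group} $\g_{\beta}$, $\beta\geq 1$. It is generated by two positive operators $a,Q$ with
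\begin{equation}
\Delta(a)=a\otimes a,\qquad \Delta(Q)=1\otimes Q\dotplus Q\otimes a,
\end{equation}
so that $Q$ satisfies \eqref{eq-order}. This quantum group is not new. It is the positive counterpart of the one in \cite{WoZa02}, it underlies quantum Teichm\"uller theory \cite{Ka98,FrKi12}, and its Haar functionals and multiplicative unitary were studied by Ip \cite{Ip13}; see \cite{DSSV} for higher rank. Its classical limit is only a semigroup, and it is often called a quantum semigroup. Since our conclusion depends on its being a locally compact quantum group in the sense of Kustermans and Vaes, we verify the axioms directly (Theorem \ref{thm-lcqg}).

In Section \ref{sec-range}, we determine the behavior of $\F^{(x)}$ on $\g_{\beta}$ for every real $x$ (Theorems \ref{thm-bdd} and \ref{thm-cb}). With $\kappa=1+\beta^{-2}$, the outcome is as follows.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
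\begin{tabular}{|c|c|c|c|c|}
\hline
 & $0\leq x\leq 1$ & $1<x<\kappa$ & $x=\kappa$ & $x\notin[0,\kappa]$\\
\hline
$\Vert\F^{(x)}\Vert$ & $\leq 1$ & $\leq 1$ & $\leq 1$ & $\infty$\\
\hline
$\Vert\F^{(x)}\Vert_{cb}$ & $1$ & in $(1,\infty)$ & $\infty$ & $\infty$\\
\hline
\end{tabular}
\end{table}

In Section \ref{sec-similarity}, we obtain the main result (Theorem \ref{thm-main}): {\it for $0<x\leq 1$, the map $\F^{(x)}$ is a non-degenerate completely contractive homomorphism of $L^1(\g_{\beta})$ which is not similar to any $*$-representation.} As $\g_{\beta}$ is amenable, a single representation of norm $1$ violates both halves of the Day--Dixmier property of \cite{BrYo19}.

\section{Preliminaries}

\subsection{Locally compact quantum groups and their representations}\label{sec-QG}

A {\it locally compact quantum group} $\g$ \cite{KuVa00,KuVa03} consists of a von Neumann algebra $L^{\infty}(\g)$ with predual $L^1(\g)$, a coassociative normal unital $*$-homomorphism $\Delta:L^{\infty}(\g)\rightarrow L^{\infty}(\g)\vt L^{\infty}(\g)$, and normal semifinite faithful weights $\varphi,\psi$ such that
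\begin{equation}\label{eq-inv}
\varphi((\omega\otimes \id)\Delta(y))=\omega(1)\varphi(y),\qquad \psi((\id\otimes \omega)\Delta(y))=\omega(1)\psi(y)
\end{equation}
for all $\omega\in L^1(\g)_+$ and all positive $y$ of finite weight. The convolution product on $L^1(\g)$ is $\omega\star\omega'=(\omega\otimes\omega')\Delta$. We use the following facts from \cite{KuVa00,KuVa03}.
\begin{itemize}
\item The identities \eqref{eq-inv} hold for all positive $y\in L^{\infty}(\g)$.
\item If $\Delta(y)=1\otimes y$, then $y$ is a scalar.
\item There is a $*$-anti-automorphism $R$ with $\Delta R=\sigma(R\otimes R)\Delta$, where $\sigma$ is the flip.
\item There is a unitary $W\in L^{\infty}(\g)\vt B(L^2(\g))$ with $(\Delta\otimes\id)(W)=W_{13}W_{23}$ and $\Delta(y)=W^*(1\otimes y)W$.
\end{itemize}
We call $\g$ {\it amenable} if there is a state $m$ on $L^{\infty}(\g)$ with $m\circ(\omega\otimes\id)\Delta=\omega(1)m$ for all $\omega\in L^1(\g)$.

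A {\it representation} of $\g$ on $H$ is an element $V\in L^{\infty}(\g)\vt B(H)$ with $(\Delta\otimes\id)(V)=V_{13}V_{23}$. The formula
\begin{equation}
\F_V(\omega)=(\omega\otimes\id)(V)
\end{equation}
gives a bijection between representations and completely bounded homomorphisms $L^1(\g)\rightarrow B(H)$, and $\norm{\F_V}_{cb}=\norm{V}$. We call $V$ {\it contractive} if $\norm{V}\leq 1$, and {\it non-degenerate} if $\F_V(L^1(\g))H$ spans a dense subspace of $H$. A non-degenerate $V$ is unitary if and only if $\F_V$ is a $*$-representation; see \cite{Ku01} and \cite[Subsection 2.2]{BrYo19}.

\subsection{Positive operators and Hardy spaces}\label{sec-forms}

For a positive self-adjoint operator $A$, put $A[\xi]=\Vert A^{\frac12}\xi\Vert^2$, with $A[\xi]=\infty$ off the domain of $A^{\frac12}$. This form determines $A$. We write $A\leq B$ if $A[\xi]\leq B[\xi]$ for all $\xi$, and $C=A\dotplus B$ if $C[\xi]=A[\xi]+B[\xi]$ for all $\xi$. Both relations are preserved by amplification and by unitary or anti-unitary conjugation. If $A\leq B$, then $(1+A)^{-1}\geq(1+B)^{-1}$, and the {\it L\"owner--Heinz inequality} states that $A^x\leq B^x$ for $0\leq x\leq 1$.

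On $L^2(\re)$, let $\q$ be multiplication by the variable $t$ and let $\p=\frac{1}{2\pi i}\frac{d}{dt}$. The Fourier transform $\widehat{f}(u)=\int f(t)e^{-2\pi iut}dt$ carries $\p$ to $\q$ and $\q$ to $-\p$. On tensor powers of $L^2(\re)$, we write $\q_j,\p_j$ for the operators on the $j$-th leg and identify their real linear combinations with their self-adjoint closures. For a real polynomial $P$ of degree at most two, we have
\begin{equation}\label{eq-weyl}
e^{2\pi iP(\p)}\,\q\, e^{-2\pi iP(\p)}=\q+P'(\p),\qquad e^{-2\pi iP(\q)}\,\p\, e^{2\pi iP(\q)}=\p+P'(\q).
\end{equation}

For $s>0$, let $H^2_s$ be the space of holomorphic functions $f$ on $\{-s<\text{Im}(z)<0\}$ with $\sup_{0<r<s}\int|f(t-ir)|^2dt<\infty$. We identify $f$ with its boundary value on $\re$. By the Paley--Wiener theorem, $H^2_s$ is the domain of $e^{2\pi s\p}$, and
\begin{equation}\label{eq-PW}
(e^{2\pi s\p}f)(t)=f(t-is).
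\end{equation}

A {\it Gaussian} on $\re^n$ is the exponential of a complex quadratic polynomial whose leading part has negative definite real part. Let $\E$ be the linear span of the Gaussians on $\re$. For every $z\in\Comp$, the space $\E$ is a core for $e^{z\p}$ and $e^{z\p}\E=\E$.

\subsection{The quantum dilogarithm}

Throughout the paper we fix $\beta\geq 1$ and put
\begin{equation}
\eta=\frac{\beta+\beta^{-1}}{2},\qquad \kappa=\frac{2\eta}{\beta}=1+\beta^{-2}.
\end{equation}
Faddeev's {\it quantum dilogarithm} \cite{Fa95} is given for $|\text{Im}(z)|<\eta$ by
\begin{equation}\label{eq-Phi}
\Phi(z)=\exp\left(\int_{\re+ir}\frac{e^{-2izw}}{4\sinh(\beta w)\sinh(w/\beta)}\frac{dw}{w}\right),\qquad 0<r<\frac{\pi}{\beta}.
\end{equation}
We need the following properties, which can be found in the appendices of \cite{FKV01,AnKa14}.
\begin{itemize}
\item[(P1)] $\Phi$ extends meromorphically to $\Comp$. Its poles are the points $i(\eta+m\beta+n\beta^{-1})$ with $m,n\in\n_0$, and its zeros are their negatives. The pole at $i\eta$ is simple.
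\item[(P2)] $\overline{\Phi(z)}=\Phi(\overline{z})^{-1}$ and $\Phi(z)\Phi(-z)=\Phi(0)^2e^{i\pi z^2}$. In particular, $|\Phi|=1$ on $\re$.
\item[(P3)] $\Phi(z-\frac{i\beta}{2})=(1+e^{2\pi\beta z})\Phi(z+\frac{i\beta}{2})$.
\item[(P4)] $\Phi(z)\rightarrow 1$ as $\text{Re}(z)\rightarrow-\infty$, uniformly for bounded $\text{Im}(z)$.
\item[(P5)] There is a constant $c_0$ of modulus $1$ such that, for $0<-\text{Im}(w)<s<\eta$,
\begin{equation}\label{eq-FT}
\int_{\re+is}\Phi(z)e^{2\pi iwz}dz=c_0\,e^{-i\pi w^2}\Phi(w+i\eta).
\end{equation}
\end{itemize}
By (P2) and (P4), uniformly for bounded real $s$,
\begin{equation}\label{eq-asymp}
\lim_{t\rightarrow-\infty}|\Phi(t+is)|=1,\qquad \lim_{t\rightarrow+\infty}e^{2\pi st}|\Phi(t+is)|=1.
\end{equation}
Thus the Fourier integral \eqref{eq-FT} converges absolutely on the contour we have chosen. The estimates \eqref{eq-asymp} also justify the contour shifts below, where $\Phi$ is always integrated against Gaussians. Finally, (P2) and (P3) give
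\begin{equation}\label{eq-modulus}
|\Phi(t-\tfrac{i\beta}{2})|^2=|\Phi(t+\tfrac{i\beta}{2})|^{-2}=1+e^{2\pi\beta t},\quad t\in\re.
\end{equation}

\section{Twisted Fourier transforms}\label{sec-twisted}

In this section, $\g$ is an arbitrary locally compact quantum group. The following definition adapts the twists of \cite{You25} by allowing any positive operator in place of the modular one.

\begin{definition}
Let $U$ be a unitary representation of $\g$ on $H$, and let $Q$ be an injective positive self-adjoint operator on $H$. For $x\in\re$ and $\omega\in L^1(\g)$, we denote by $\F^{(x)}(\omega)$ the bounded operator, if it exists, such that
\begin{equation}\label{eq-def}
\F_U(\omega)Q^{\frac{x}{2}}\subseteq Q^{\frac{x}{2}}\F^{(x)}(\omega).
\end{equation}
We call $\F^{(x)}$ the twisted Fourier transform of $(U,Q)$. Saying that $\F^{(x)}$ is (completely) bounded includes the requirement that it be defined on all of $L^1(\g)$.
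\end{definition}

Since $Q^{\frac{x}{2}}$ is injective and densely defined, \eqref{eq-def} has at most one solution. Consequently, $\F^{(x)}$ is an algebra homomorphism whenever it is everywhere defined. Note also that \eqref{eq-def} is equivalent to
\begin{equation}\label{eq-weak}
\la \F_U(\omega)Q^{\frac{x}{2}}f,\xi\ra=\la \F^{(x)}(\omega)f,Q^{\frac{x}{2}}\xi\ra
\end{equation}
for all $f,\xi$ in a core for $Q^{\frac{x}{2}}$.

\subsection{Complete contractivity for $0\leq x\leq 1$}

Let us begin by expressing the completely bounded norm through an operator inequality.

\begin{lemma}\label{lem-cb}
Let $x\in\re$ and $c>0$. Then $\F^{(x)}$ is completely bounded with $\Vert\F^{(x)}\Vert_{cb}\leq c$ if and only if
\begin{equation}\label{eq-dom}
1\otimes Q^x\leq c^2\,U^*(1\otimes Q^x)U.
\end{equation}
\end{lemma}

\begin{proof}
Represent $L^{\infty}(\g)$ faithfully and normally on a Hilbert space $K$, and put $A=1\otimes Q^{\frac{x}{2}}$ and $B=U^*AU$. The algebraic tensor product of $K$ and $\text{Dom}(Q^{\frac{x}{2}})$ is a core for $A$. By \eqref{eq-weak}, an element $V\in L^{\infty}(\g)\vt B(H)$ therefore satisfies $\F^{(x)}(\omega)=(\omega\otimes\id)(V)$ for all $\omega$ if and only if
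\begin{equation}\label{eq-V}
\la UA\Xi,\Xi'\ra=\la V\Xi,A\Xi'\ra,\quad \Xi,\Xi'\in\text{Dom}(A).
\end{equation}
A bounded operator $V$ on $K\otimes H$ satisfying \eqref{eq-V} is unique. Hence it commutes with the unitaries of $L^{\infty}(\g)'\otimes 1$ and automatically lies in $L^{\infty}(\g)\vt B(H)$.

Writing $C=V^*U$ and replacing $\Xi'$ by $U\Xi'$, we see that \eqref{eq-V} means $CB\subseteq A$. Such a $C$ with $\norm{C}\leq c$ exists if and only if $\text{Dom}(B)\subseteq\text{Dom}(A)$ and $\norm{A\Xi}\leq c\norm{B\Xi}$ on $\text{Dom}(B)$. This is \eqref{eq-dom}.
\end{proof}

\begin{proposition}\label{prop-cc}
If $1\otimes Q\leq U^*(1\otimes Q)U$, then $\F^{(x)}$ is a completely contractive homomorphism for all $0\leq x\leq 1$.
\end{proposition}

\begin{proof}
The L\"owner--Heinz inequality gives \eqref{eq-dom} with $c=1$.
\end{proof}

\subsection{A criterion for automatic unitarity}

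The next theorem shows that twisted Fourier transforms detect every failure of automatic unitarity. The use of the identity \eqref{eq-defect} is taken from the proof of the compact case in \cite{KhYo26}.

\begin{theorem}\label{thm-criterion}
For any locally compact quantum group $\g$, the following are equivalent.
\begin{enumerate}
\item Every non-degenerate contractive representation of $\g$ is unitary.
\item Every self-adjoint $y\in L^{\infty}(\g)$ with $\Delta(y)\geq 1\otimes y$ is a scalar.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2). Let $y$ be as in (2) and put $Q=y+\norm{y}+1$. Then $1\otimes Q\leq W^*(1\otimes Q)W$, so
\begin{equation}
V=(1\otimes Q^{-\frac12})W(1\otimes Q^{\frac12})
\end{equation}
is contractive by Proposition \ref{prop-cc}. It is non-degenerate because it is similar to $W$. By (1), we have $1=V^*V=(1\otimes Q^{\frac12})\Delta(Q)^{-1}(1\otimes Q^{\frac12})$. Thus $\Delta(Q)=1\otimes Q$, and $y$ is a scalar.

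(2) $\Rightarrow$ (1). Let $V$ be a non-degenerate contractive representation on $H$, and put $D=1-V^*V\geq 0$. Then
\begin{equation}\label{eq-defect}
(\Delta\otimes\id)(D)=D_{23}+V_{23}^*D_{13}V_{23}.
\end{equation}
For $\xi\in H$, let $\omega_{\xi}=\la\,\cdot\,\xi,\xi\ra$. By \eqref{eq-defect}, the element $y=(\id\otimes\omega_{\xi})(D)$ satisfies $\Delta(y)\geq 1\otimes y$, so it is a scalar. Hence $\id\otimes\id\otimes\omega_{\xi}$ annihilates the last term of \eqref{eq-defect} for every $\xi$, which means that $D_{13}^{\frac12}V_{23}=0$. Slicing the second leg gives $D^{\frac12}(1\otimes\F_V(\omega))=0$ for all $\omega$. By non-degeneracy, $D=0$.

Now $P=VV^*$ is a projection, and $(\Delta\otimes\id)(P)=V_{13}P_{23}V_{13}^*\leq P_{13}$. Thus $y=(\id\otimes\omega_{\xi})(P)$ satisfies $\Delta(y)\leq y\otimes 1$. Applying (2) to $-R(y)$ shows that $y$ is a scalar. It follows that $P=1\otimes P_0$ for a projection $P_0$ on $H$. The range of $P_0$ contains that of every $\F_V(\omega)$, so $P_0=1$.
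\end{proof}

Before constructing a quantum group for which (2) fails, let us describe a large class for which it holds.

\begin{theorem}\label{thm-idempotent}
Suppose that there is a state $\theta\in L^1(\g)$ with $\theta\star\theta=\theta$. Then every non-degenerate contractive representation of $\g$ is unitary.
\end{theorem}

\begin{proof}
Let $y$ be self-adjoint with $c=\Delta(y)-1\otimes y\geq 0$. By Theorem \ref{thm-criterion}, it is enough to show that $c=0$.

The map $P=(\theta\otimes\id)\Delta$ is idempotent, so it annihilates the positive element $d=P(y)-y=(\theta\otimes\id)(c)$. By left invariance, $\varphi(d)=\varphi(P(d))=0$, and hence $d=0$. If $e\neq 0$ denotes the support projection of $\theta$, this gives $c(e\otimes 1)=0$.

By coassociativity,
\begin{equation}
(\Delta\otimes\id)(c)=(\id\otimes\Delta)(c)+1\otimes c\geq 1\otimes c\geq 0.
\end{equation}
The left-hand side vanishes on the range of $\Delta(e)\otimes 1$, so $(1\otimes c)(\Delta(e)\otimes 1)=0$. Let $\rho$ be a normal state on $L^{\infty}(\g)\vt L^{\infty}(\g)$, and define $\omega\in L^1(\g)_+$ by $\omega(z)=\rho(c(z\otimes 1)c)$. Then $(\id\otimes\omega)\Delta(e)=0$. Since $\psi(e)>0$, right invariance forces $\rho(c^2)=\omega(1)=0$. As $\rho$ was arbitrary, $c=0$.
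\end{proof}

\begin{example}
The Haar state of a compact quantum group and the counit of a discrete quantum group are normal idempotent states, so Theorem \ref{thm-idempotent} contains \cite[Main Result 1]{KhYo26}. More generally, the Haar state of a compact open quantum subgroup \cite{KKS16} defines a normal idempotent state. In particular, the theorem applies to the Drinfeld double of any compact quantum group.
\end{example}

\section{The positive quantum ``$ax+b$'' group}\label{sec-axb}

For a self-adjoint operator $L$, we write $\e(L)=e^{2\pi\beta L}$. On $L^2(\re)$, put $a=\e(\q)$ and $Q=\e(\p)$. On $L^2(\re)\otimes L^2(\re)$, put
\begin{equation}\label{eq-T}
X=\p_1+\q_2-\p_2,\qquad E=e^{-2\pi i\q_1\p_2},\qquad T=E\,\Phi(X).
\end{equation}
Up to conventions, $T$ is Kashaev's unitary \cite{Ka98}. By \eqref{eq-weyl}, the unitary $G=e^{2\pi i\p_1\p_2-i\pi\p_2^2}$ satisfies
\begin{equation}\label{eq-G}
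G\q_2G^*=X,\qquad G\p_2G^*=\p_2.
\end{equation}
Thus any identity for the pair $(\q,\p)$ also holds for $(X,\p_2)$. The goal of this section is to check that
\begin{equation}
L^{\infty}(\g_{\beta})=B(L^2(\re)),\qquad \Delta(y)=T^*(1\otimes y)T
\end{equation}
define a locally compact quantum group. As explained in the Introduction, this is in substance known \cite{Ip13}.

\subsection{The comultiplication}

We start with a version for forms of a standard conjugation formula \cite{Wo00,FKV01}.

\begin{lemma}\label{lem-sum}
We have $\Phi(\q)^*\e(\p)\Phi(\q)=\e(\p)\dotplus\e(\p+\q)$.
\end{lemma}

\begin{proof}
Let $\chi(z)=e^{i\pi z^2}$. Since $\e(\p+\q)=\chi(\q)^*\e(\p)\chi(\q)$, we have to show that
\begin{equation}\label{eq-forms}
\e(\p)[\Phi f]=\e(\p)[f]+\e(\p)[\chi f],\quad f\in L^2(\re).
\end{equation}
On the strip $-\frac{\beta}{2}\leq\text{Im}(z)\leq 0$, the function $\Phi$ has neither zeros nor poles. By \eqref{eq-asymp}, the quotient $|\Phi|/(1+|\chi|)$ is bounded above and away from zero there. Hence $\Phi f\in H^2_{\beta/2}$ if and only if both $f$ and $\chi f$ lie in $H^2_{\beta/2}$, so the two sides of \eqref{eq-forms} are finite for the same $f$. For such $f$, by \eqref{eq-PW}, \eqref{eq-modulus} and $|\chi(t-\frac{i\beta}{2})|^2=e^{2\pi\beta t}$, both sides equal
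\begin{equation}
\int_{\re}(1+e^{2\pi\beta t})\,|f(t-\tfrac{i\beta}{2})|^2dt.
\end{equation}
\end{proof}

\begin{proposition}\label{prop-Delta}
We have $\Delta(\q)=\q_1+\q_2$ and
\begin{equation}\label{eq-DeltaQ}
\Delta(Q)=\e(\p_2)\dotplus\e(\p_1+\q_2)=1\otimes Q\dotplus Q\otimes a.
\end{equation}
Moreover, $\Delta$ is coassociative, and there is a $*$-anti-automorphism $R$ of $B(L^2(\re))$ with $\Delta R=\sigma(R\otimes R)\Delta$.
\end{proposition}

\begin{proof}
The operator $E^*\q_2E=\q_1+\q_2$ strongly commutes with $X$, which gives the first formula. Since $E$ commutes with $\p_2$, we have $\Delta(Q)=\Phi(X)^*\e(\p_2)\Phi(X)$. Thus \eqref{eq-DeltaQ} follows from Lemma \ref{lem-sum} and \eqref{eq-G}.

The operators $\q$ and $Q$ generate $B(L^2(\re))$, so it suffices to check the remaining identities on them. Coassociativity on $\q$ is clear. For $Q$, write $\e(\p_1+\q_2)=Z^*(Q\otimes 1)Z$ with $Z=e^{2\pi i\q_1\q_2}$, and note that
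\begin{equation}
(\Delta\otimes\id)(Z)=e^{2\pi i(\q_1+\q_2)\q_3},\qquad (\id\otimes\Delta)(Z)=e^{2\pi i\q_1(\q_2+\q_3)}.
\end{equation}
The maps $\Delta\otimes\id$ and $\id\otimes\Delta$ are amplifications followed by unitary conjugations, so they preserve form sums. Hence both send $\Delta(Q)$ to
\begin{equation}
\e(\p_3)\dotplus\e(\p_2+\q_3)\dotplus\e(\p_1+\q_2+\q_3).
\end{equation}

Finally, let $R(y)=Jy^*J$ for the anti-unitary involution $(Jf)(t)=e^{i\pi t^2}\overline{f(-t)}$. Then $R(\q)=-\q$ and $R(\p)=\p-\q$, so $R(Q)=e^{i\pi\q^2}Qe^{-i\pi\q^2}$. The required identity is clear on $\q$, and
\begin{align}
\Delta(R(Q))&=e^{i\pi(\q_1+\q_2)^2}\Delta(Q)e^{-i\pi(\q_1+\q_2)^2}\\
&=\e(\p_2-\q_1-\q_2)\dotplus\e(\p_1-\q_1)=\sigma(R\otimes R)\Delta(Q).
\end{align}
\end{proof}

The second assertion of the next lemma is the well-known pentagon equation for $T$.

\begin{lemma}\label{lem-almost}
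There are unit vectors $\xi_n\in L^2(\re)$ such that $\norm{T(\zeta\otimes\xi_n)-\zeta\otimes\xi_n}\rightarrow 0$ for every $\zeta\in L^2(\re)$. Moreover, $(\Delta\otimes\id)(T)=T_{13}T_{23}$.
\end{lemma}

\begin{proof}
Fix a Schwartz function $\xi$ of norm $1$ and put $\xi_n(t)=n^{-\frac12}\xi(\frac{t+n^2}{n})$. We may assume that $\zeta$ is a Schwartz function. Then
\begin{equation}
\norm{(E-1)(\zeta\otimes\xi_n)}\leq 2\pi\norm{\q\zeta}\norm{\p\xi_n}=O(n^{-1}),\quad \norm{(X+n^2)(\zeta\otimes\xi_n)}=O(n).
\end{equation}
By Chebyshev's inequality, the spectral measure of $X$ at $\zeta\otimes\xi_n$ escapes to $-\infty$. Together with (P4), this proves the first assertion.

Put $S=(\Delta\otimes\id)(T)=T_{12}^*T_{23}T_{12}$ and $S'=T_{13}T_{23}$. Coassociativity says that $S^*(1\otimes 1\otimes y)S=S'^*(1\otimes 1\otimes y)S'$ for all $y\in B(L^2(\re))$. Hence $S=(\Omega\otimes 1)S'$ for a unitary $\Omega$ on $L^2(\re^2)$. Both $S$ and $S'$ asymptotically fix $\Xi\otimes\xi_n$ for every $\Xi\in L^2(\re^2)$, so $\Omega=1$.
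\end{proof}

\subsection{The Haar weights}

Let $\varphi$ be the normal semifinite faithful weight on $B(L^2(\re))$ with density $Q^{\kappa}=e^{4\pi\eta\p}$ with respect to the trace. Its invariance rests on the following weighted Plancherel identity.

\begin{lemma}\label{lem-Plancherel}
For every $\xi\in\E$, we have
\begin{equation}\label{eq-Plancherel}
\int_{\re}e^{4\pi\eta u}\left|\int_{\re}\overline{\xi(t)}\,\Phi(t-u)e^{2\pi iut}dt\right|^2du=\norm{Q^{\frac{\kappa}{2}}\xi}^2.
\end{equation}
\end{lemma}

\begin{proof}
Put $g(t)=e^{-i\pi t^2}\xi(t)$ and $\widetilde{g}(w)=\int g(t)e^{2\pi iwt}dt$. By (P2),
\begin{equation}
\overline{\Phi(t-u)}\,e^{-2\pi iut}=\Phi(0)^{-2}e^{-i\pi u^2}\,\Phi(u-t)e^{-i\pi t^2},
\end{equation}
so the inner integral in \eqref{eq-Plancherel} has the same modulus as $F(u)=\int\Phi(t)g(u-t)dt$.

Take $0<r<s<\eta$, move the contour in $F(u)$ to $\re+is$, and insert $g(z)=\int_{\re-ir}\widetilde{g}(w)e^{-2\pi iwz}dw$. The double integral converges absolutely, so (P5) gives
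\begin{equation}
F(u)=c_0\int_{\re-ir}\widetilde{g}(w)e^{-i\pi w^2}\Phi(w+i\eta)e^{-2\pi iwu}dw.
\end{equation}
The integrand is holomorphic in the lower half-plane. Moving the contour to $\re-i\eta$, we obtain
\begin{equation}
e^{2\pi\eta u}F(u)=c_0\int_{\re}\widetilde{g}(v-i\eta)e^{-i\pi(v-i\eta)^2}\Phi(v)e^{-2\pi ivu}dv.
\end{equation}
Since $|\Phi(v)|=1$ and $|e^{-i\pi(v-i\eta)^2}|=e^{-2\pi\eta v}$, the Plancherel theorem shows that the left-hand side of \eqref{eq-Plancherel} is $\int e^{-4\pi\eta v}|\widetilde{g}(v-i\eta)|^2dv$. A contour shift in the definition of $\widetilde{g}$ gives
\begin{equation}
e^{-2\pi\eta v}\,\widetilde{g}(v-i\eta)=e^{-2\pi i\eta^2}\int_{\re}e^{2\pi\eta t}g(t-i\eta)e^{2\pi ivt}dt.
\end{equation}
Since $e^{2\pi\eta t}|g(t-i\eta)|=|\xi(t-i\eta)|$, the conclusion follows from the Plancherel theorem and \eqref{eq-PW}.
\end{proof}

For $\zeta,\xi\in L^2(\re)$, let $B_{\zeta,\xi}$ be the bounded operator on $L^2(\re)$ determined by
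\begin{equation}\label{eq-B}
\la B_{\zeta,\xi}f,\zeta'\ra=\la T(\zeta\otimes f),\zeta'\otimes\xi\ra.
\end{equation}

\begin{lemma}\label{lem-HS}
For all $\zeta\in L^2(\re)$ and $\xi\in\mathrm{Dom}(Q^{\frac{\kappa}{2}})$, we have
\begin{equation}\label{eq-HS}
\varphi(B_{\zeta,\xi}^*B_{\zeta,\xi})=\norm{\zeta}^2\norm{Q^{\frac{\kappa}{2}}\xi}^2.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq-weyl}, we have $T=\Phi(\p_1-\q_1+\q_2)E$. Multiplication by $e^{-i\pi t^2}$ followed by the Fourier transform carries $\p-\q$ to $\q$ and $\q$ to $-\p$. Conjugating the first leg of $T$ by a unitary does not affect the assertion, so we may replace $T$ by $\Phi(\q_1+\q_2)e^{2\pi i\p_1\p_2}$.

First let $\xi\in\E$. If $\widehat{f}$ has compact support, then
\begin{equation}
(B_{\zeta,\xi}f)(k)=\int_{\re}\zeta(k+u)I(k,u)\widehat{f}(u)du,\quad I(k,u)=\int_{\re}\overline{\xi(t)}\,\Phi(k+t)e^{2\pi iut}dt.
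\end{equation}
Computing Hilbert--Schmidt norms from this kernel and substituting $m=k+u$, we get
\begin{equation}
\varphi(B_{\zeta,\xi}^*B_{\zeta,\xi})=\int_{\re}|\zeta(m)|^2\int_{\re}e^{4\pi\eta u}|I(m-u,u)|^2du\,dm.
\end{equation}
The inner integral is the left-hand side of \eqref{eq-Plancherel} for $\xi(\cdot-m)$. As translations commute with $Q$, this proves \eqref{eq-HS} for $\xi\in\E$.

The function $N(\xi)=\varphi(B_{\zeta,\xi}^*B_{\zeta,\xi})^{\frac12}$ is a lower semicontinuous $[0,\infty]$-valued seminorm on $L^2(\re)$. Since $\E$ is a core, we obtain $N(\xi)\leq\norm{\zeta}\Vert Q^{\frac{\kappa}{2}}\xi\Vert$ on $\text{Dom}(Q^{\frac{\kappa}{2}})$. Thus $N$ is continuous for the graph norm, and \eqref{eq-HS} extends to the whole domain.
\end{proof}

\begin{theorem}\label{thm-lcqg}
$\g_{\beta}=(B(L^2(\re)),\Delta,\varphi,\varphi\circ R)$ is an amenable locally compact quantum group, and $T$ is a unitary representation of $\g_{\beta}$ satisfying $1\otimes Q\leq T^*(1\otimes Q)T$.
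\end{theorem}

\begin{proof}
For $y=|\xi\ra\la\xi|$, we have $(\omega_{\zeta}\otimes\id)\Delta(y)=B_{\zeta,\xi}^*B_{\zeta,\xi}$ and $\varphi(y)=\Vert Q^{\frac{\kappa}{2}}\xi\Vert^2$. So Lemma \ref{lem-HS} is left invariance for positive rank one operators of finite weight and positive vector functionals. Every positive operator of finite weight is a sum of such operators, and every normal positive functional is a sum of such functionals. By normality, $\varphi$ is left invariant. Then $\varphi\circ R$ is right invariant by Proposition \ref{prop-Delta}.

By Lemma \ref{lem-almost}, $T$ is a representation, and any weak$^*$ cluster point of $(\omega_{\xi_n})_n$ is an invariant mean. The last inequality follows from \eqref{eq-DeltaQ}.
\end{proof}

\section{Characterization of boundedness of $\F^{(x)}$}\label{sec-range}

From now on, $\F^{(x)}$ denotes the twisted Fourier transform of $(T,Q)$ on $\g_{\beta}$. We write $s=\frac{\beta x}{2}$, so that $1\otimes Q^{\frac{x}{2}}=e^{2\pi s\p_2}$. The values $x=1$ and $x=\kappa$ correspond to $s=\frac{\beta}{2}$ and $s=\eta$.

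\subsection{Boundedness}

Lemma \ref{lem-HS} says that a partial transpose of $T$ becomes isometric after twisting by $Q^{\frac{\kappa}{2}}$. It plays the role that the unitarity of the twisted contragredient representation has in \cite{You25}, and the first half of the next proof follows the argument given there.

\begin{theorem}\label{thm-bdd}
The map $\F^{(x)}$ is contractive for $0\leq x\leq\kappa$, and it is not bounded for any other $x\in\re$.
\end{theorem}

\begin{proof}
The operator norm is dominated by the Hilbert--Schmidt norm. Hence \eqref{eq-B} and \eqref{eq-HS} give
\begin{equation}\label{eq-endpoint}
|\la\F_T(\omega)Q^{\frac{\kappa}{2}}f,\xi\ra|\leq\norm{\omega}\norm{f}\norm{Q^{\frac{\kappa}{2}}\xi},\quad f,\xi\in\E,
\end{equation}
first for $\omega=\la\,\cdot\,\zeta,\zeta'\ra$ and then, by the singular value decomposition, for all $\omega\in L^1(\g_{\beta})$. The entire function
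\begin{equation}
z\mapsto\la\F_T(\omega)Q^{\frac{z}{2}}f,Q^{-\frac{\overline{z}}{2}}\xi\ra
\end{equation}
is bounded on $0\leq\text{Re}(z)\leq\kappa$. Its modulus is at most $\norm{\omega}\norm{f}\norm{\xi}$ on $\text{Re}(z)=0$ because $T$ is unitary, and on $\text{Re}(z)=\kappa$ by \eqref{eq-endpoint}. The three lines theorem and \eqref{eq-weak} now give the first assertion.

Conversely, suppose that $\F^{(x)}$ is bounded. Let $\Gamma(t_1,t_2)=e^{-t_1^2-t_2^2}$. For $r,w\in\re$, the vectors $\Xi=e^{-2\pi ir\p_2}e^{2\pi iwX}\Gamma$ and $\Xi'=e^{-2\pi ir\p_2}\Gamma$ are elementary tensors of Gaussians, of norm $\norm{\Gamma}$. By \eqref{eq-weak}, the function
\begin{equation}
M(r,w)=\la Te^{2\pi s\p_2}\Xi,e^{-2\pi s\p_2}\Xi'\ra
\end{equation}
is bounded on $\re^2$. We have $e^{2\pi ir\p_2}Te^{-2\pi ir\p_2}=E\,\Phi(X+r)$ and $e^{2\pi s\p_2}e^{2\pi iwX}=e^{2\pi sw}e^{2\pi iwX}e^{2\pi s\p_2}$. Together with \eqref{eq-G}, these relations give
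\begin{equation}\label{eq-M}
M(r,w)=e^{2\pi sw}\int_{\re}\Phi(t+r)e^{2\pi iwt}g(t)dt,\qquad g(t)=\int_{\re}\Gamma_1(k,t)\overline{\Gamma_2(k,t)}dk,
\end{equation}
where $\Gamma_1=G^*e^{2\pi s\p_2}\Gamma$ and $\Gamma_2=G^*E^*e^{-2\pi s\p_2}\Gamma$. These two functions are Gaussians on $\re^2$. Hence $g$ is a Gaussian on $\re$, independent of $r$ and $w$.

Let us first take $w=-r$ and $r\rightarrow+\infty$. By (P2) and (P4),
\begin{equation}
e^{2\pi sr}|M(r,-r)|=\left|\int_{\re}\frac{e^{i\pi t^2}g(t)}{\Phi(-t-r)}dt\right|\longrightarrow\left|\int_{\re}e^{i\pi t^2}g(t)dt\right|\neq 0.
\end{equation}
Thus $s\geq 0$. Next take $r=0$ and $w\rightarrow+\infty$, and move the contour in \eqref{eq-M} slightly above the simple pole $i\eta$. We obtain
\begin{equation}
e^{2\pi(\eta-s)w}M(0,w)\longrightarrow 2\pi i\,g(i\eta)\,\text{Res}(\Phi,i\eta)\neq 0.
\end{equation}
Thus $s\leq\eta$, and we conclude that $0\leq x\leq\kappa$.
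\end{proof}

\subsection{Complete boundedness}

At the level of representations, the twist shifts the argument of $\Phi$ off the real line. Such shifts also appear in the charged tetrahedral operators of Andersen and Kashaev \cite{AnKa14}.

\begin{lemma}\label{lem-Vx}
For $0\leq x<\kappa$, the map $\F^{(x)}$ is completely bounded, and the associated representation of $\g_{\beta}$ is
\begin{equation}\label{eq-Vx}
V^{(x)}=E\,\Phi(X+is).
\end{equation}
In particular, $\Vert\F^{(x)}\Vert_{cb}=\sup_{t\in\re}|\Phi(t+is)|$.
\end{lemma}

\begin{proof}
We may assume that $0<s<\eta$. By (P1) and \eqref{eq-asymp}, $\Phi$ is bounded and holomorphic on $0\leq\text{Im}(z)\leq s$. So, for $f\in H^2_s$, the function $z\mapsto\Phi(z+is)f(z)$ lies in $H^2_s$, and its value at $t-is$ is $\Phi(t)f(t-is)$. By \eqref{eq-PW}, this means that
\begin{equation}
\Phi(\q)e^{2\pi s\p}\subseteq e^{2\pi s\p}\Phi(\q+is).
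\end{equation}
By \eqref{eq-G}, the same holds for $(X,\p_2)$. Since $E$ commutes with $\p_2$, we get $Te^{2\pi s\p_2}\subseteq e^{2\pi s\p_2}V^{(x)}$, which is \eqref{eq-V}.
\end{proof}

\begin{theorem}\label{thm-cb}
The map $\F^{(x)}$ is completely bounded if and only if $0\leq x<\kappa$, and it is completely contractive if and only if $0\leq x\leq 1$.
\end{theorem}

\begin{proof}
For the first assertion, by Theorem \ref{thm-bdd} and Lemma \ref{lem-Vx}, it remains to exclude $x=\kappa$. If $\Vert\F^{(\kappa)}\Vert_{cb}\leq c<\infty$, then Lemma \ref{lem-cb} and the L\"owner--Heinz inequality give $|\Phi(is)|\leq\Vert\F^{(x)}\Vert_{cb}\leq c^{\frac{x}{\kappa}}$ for all $0\leq x<\kappa$. This contradicts the pole of $\Phi$ at $i\eta$.

For $0\leq x\leq 1$, complete contractivity follows from Proposition \ref{prop-cc} and Theorem \ref{thm-lcqg}. Now let $1<x<\kappa$, that is, $\frac{\beta}{2}<s<\eta$. Choose $r$ with $\frac{\pi}{2s}<r<\frac{\pi}{\beta}$. By \eqref{eq-Phi},
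\begin{equation}
\log|\Phi(t+is)|^2=\int_{\re+ir}e^{-2itw}F(w)dw,\qquad F(w)=\frac{\sinh(2sw)}{2w\sinh(\beta w)\sinh(w/\beta)}.
\end{equation}
Since $s<\eta$, the function $v\mapsto F(v+ir)$ is a Schwartz function, and Fourier inversion gives
\begin{equation}
\int_{\re}e^{-2rt}\log|\Phi(t+is)|^2dt=\pi F(ir)=-\frac{\pi\sin(2sr)}{2r\sin(\beta r)\sin(r/\beta)}.
\end{equation}
As $\beta\geq 1$, we have $s<\beta$, so $\pi<2sr<2\pi$ and $0<r/\beta\leq\beta r<\pi$. Hence the right-hand side is positive, and $|\Phi(t+is)|>1$ for some $t$. By Lemma \ref{lem-Vx}, $\Vert\F^{(x)}\Vert_{cb}>1$.
\end{proof}

\section{Application to the similarity problem for $L^1(\g)$}\label{sec-similarity}

We can now answer the Question from the Introduction.

\begin{theorem}\label{thm-main}
Let $\beta\geq 1$ and $0<x\leq 1$. Then
\begin{equation}
V^{(x)}=e^{-2\pi i\q_1\p_2}\,\Phi\left(\p_1+\q_2-\p_2+\tfrac{i\beta x}{2}\right)
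\end{equation}
is a non-degenerate contractive representation of the amenable locally compact quantum group $\g_{\beta}$ on $L^2(\re)$. It is not invertible, and $\Vert V^{(x)}\Xi\Vert<\norm{\Xi}$ for every non-zero vector $\Xi$.

Consequently, $\F^{(x)}:L^1(\g_{\beta})\rightarrow B(L^2(\re))$ is a non-degenerate completely contractive homomorphism which is not similar to a $*$-representation.
\end{theorem}

\begin{proof}
By Lemma \ref{lem-Vx} and Theorem \ref{thm-cb}, $V=V^{(x)}$ is a contractive representation. By \eqref{eq-G}, the operator $E^*V$ is unitarily equivalent to multiplication by $(k,t)\mapsto\Phi(t+is)$ on $L^2(\re^2)$, where $s=\frac{\beta x}{2}>0$.

This function has no zeros by (P1), so $V^*$ is injective. If $\xi$ is orthogonal to the range of every $\F^{(x)}(\omega)$, then $V^*(\zeta\otimes\xi)=0$ for all $\zeta$, and hence $\xi=0$. Thus $V$ is non-degenerate.

The function $t\mapsto|\Phi(t+is)|^2$ tends to $0$ at $+\infty$ by \eqref{eq-asymp}, so $V$ is not invertible. The same function is real-analytic, non-constant and at most $1$. It is therefore less than $1$ almost everywhere, which gives $\norm{V\Xi}<\norm{\Xi}$ for $\Xi\neq 0$.

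Finally, suppose that $S\F^{(x)}(\cdot)S^{-1}$ is a $*$-representation for some invertible $S$. It is non-degenerate, so $(1\otimes S)V(1\otimes S^{-1})$ is unitary. This is impossible because $V$ is not invertible.
\end{proof}

\begin{example}
For $x=1$, the failure of unitarity is given by an elementary function. Indeed, \eqref{eq-modulus} shows that
\begin{equation}
(V^{(1)})^*V^{(1)}=\left(1+e^{2\pi\beta(\p_1+\q_2-\p_2)}\right)^{-1}.
\end{equation}
\end{example}

The answer remains negative even among unitarizable representations.

\begin{corollary}
For every $\epsilon>0$, there is a positive operator $S$ on $L^2(\re)$ with $1\leq S\leq 1+\epsilon$ such that $(1\otimes S^{-\frac12})T(1\otimes S^{\frac12})$ is contractive but not unitary.
\end{corollary}

\begin{proof}
Put $S=1+\epsilon-\epsilon(1+Q)^{-1}$. Since $\Delta(Q)\geq 1\otimes Q$, we have $\Delta(S)\geq 1\otimes S$, so the representation is contractive by Proposition \ref{prop-cc}. If it were unitary, then $\Delta(S)=1\otimes S$ as in the proof of Theorem \ref{thm-criterion}. This is impossible because $S$ is not a scalar.
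\end{proof}

\begin{remark}
For a Kac algebra, $L^1(\g)$ has an isometric involution $\sharp$, and \eqref{eq-weak} gives $\F^{(-x)}(\omega)=\F^{(x)}(\omega^{\sharp})^*$. The range of boundedness is then symmetric about $0$, so $\g_{\beta}$ is not of Kac type by Theorem \ref{thm-bdd}. We do not know whether the equivalent conditions of Theorem \ref{thm-criterion} can fail for a Kac algebra.
\end{remark}

\end{document}
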